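\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fii}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\vis}{Vis}
\DeclareMathOperator{\proj}{proj}
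\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Visible parts of self-affine sets without a projection condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the visibility conjecture for an open class of planar self-affine sets, with no assumption on their projections. The class consists of the strongly separated sets whose inverse matrices map a cone onto disjoint subcones. If such a set has dimension greater than $1$, then its visible part has positive and finite length and Assouad dimension $1$ in every direction outside the null set of limit directions of the cylinders. For almost all translation vectors, the statement on Hausdorff dimension extends to overlapping cylinders and to more general matrices. An example shows that the projection condition cannot be removed for all dominated sets.
\end{abstract}

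\maketitle

\section{Introduction}

Let $E\subset\R^2$ be compact and let $e\in S^1$. A point $x\in E$ is \emph{visible} in direction $e$ if the ray $\{x+te:t>0\}$ misses $E$. The visible points form the set $\vis^eE$. The orthogonal projection along $e$, denoted by $\proj^e$, maps $\vis^eE$ onto $\proj^eE$, so Marstrand's theorem \cite{Ma} gives
\[
 \dimh\vis^eE\ge\min\{1,\dimh E\}
\]
for almost every $e$. The visibility conjecture predicts equality. For arbitrary compact sets the matter has just been decided. Improving on \cite{O1,Da}, Orponen and Rutar \cite{OR} showed that almost every visible part has dimension at most $3/2$, and Orponen \cite{O2} constructed a set whose visible parts attain this value. It remains to find out which of the standard fractals obey the conjecture.

The conjecture is known for quasicircles and for connected self-similar sets without rotations \cite{JJMO}, and almost surely for fractal percolation \cite{AJJRS}; see also \cite{KMP} for affine percolation. For disconnected attractors, the results of Falconer and Fraser \cite{FF}, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Suomala and Wu \cite{JJSW}, and Rossi \cite{R} rest on a \emph{projection condition}: the relevant projections are assumed to be intervals or countable unions of intervals. The closest of these to our work is Rossi's theorem. It concerns dominated self-affine sets whose small cylinders project onto intervals, and gives Hausdorff and Assouad dimension $1$ for the visible part outside the limit directions of the cylinders. Such cylinders are opaque. If the projections have a gap, then the gap is copied into every cylinder and one can see through the set at all scales. In that situation we know only of upper bounds greater than $1$, namely $3/2$ and the bounds of \cite{Da,LT} for Ahlfors regular sets.

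This paper removes the projection condition for self-affine sets whose matrices are \emph{backward separated}. This is an open condition on the matrices alone, familiar from the work of Hueter and Lalley \cite{HL} and B\'ar\'any \cite{B}. The main result, Theorem \ref{thm:main}, proves the visibility conjecture for all strongly separated sets of this kind. It also gives the sharp form of the conjecture: when $\dimh E>1$, the visible part has positive and finite length in every direction which is not a limit direction. Corollary \ref{cor:all} covers all directions without exception. Theorem \ref{thm:overlap} allows the cylinders to overlap, for almost all translation vectors, and Corollary \ref{cor:typical} applies it to almost all sufficiently non-conformal positive matrices. Some hypothesis is needed: Example \ref{ex:carpet} is a Bedford--McMullen carpet of dimension greater than $1$ which is entirely visible in a diagonal direction.

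The proof has two parts. We first show that the projections contain intervals, stably under perturbation of the direction. The dimensions of such projections are known in great generality \cite{BHR,BKK}, and \cite{ARW} gives criteria for absolute continuity, but interior points are needed here. The cancellation that we use is in the spirit of Dolgopyat's method \cite{Do,DJ} and of the commutator argument of Einsiedler and Katok \cite{EK}. The idea of studying near-extremizers of a Frostman bound comes from Shmerkin \cite{Sh}. In the second part we apply the same estimate to the subsystem traced out by the lines which miss $E$. It follows that these lines pass close to very few cylinders, and this controls what can be seen through the gaps.

\section{Preliminaries and statement of the main results}

Fix $\kappa\ge2$, a tuple $\A=(A_1,\dots,A_\kappa)$ of invertible $2\times2$ matrices with $\|A_i\|<1$, and maps $\fii_i(x)=A_ix+c_i$. The self-affine set is the non-empty compact set $E=\bigcup_i\fii_i(E)$. It is \emph{strongly separated} if the union is disjoint, and then $d_0>0$ denotes the least distance between two of the pieces. After a change of origin and scale we may assume that
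\[
 0\in E\subset B(0,\tfrac12)\quad\text{and}\quad\fii_i(B)\subset B\text{ for all }i,\qquad\text{where }B=B(0,1).
\]

Let $\Sigma^n$, $\Sigma^*$ and $\Sigma$ be the sets of words of length $n$, finite words and infinite words, and let $\pi\colon\Sigma\to E$ be the coding map. For $w=i_1\cdots i_n$ write $A_w=A_{i_1}\cdots A_{i_n}$, $\fii_w=\fii_{i_1}\circ\dots\circ\fii_{i_n}$ and $E_w=\fii_w(E)$. The longest common prefix of $u$ and $v$ is $u\wedge v$. A set $\UU\subset\Sigma^n$ defines the \emph{subsystem} $(\fii_u)_{u\in\UU}$, and $\UU^*$ is the set of concatenations of its words. Weights $(p_u)_{u\in\UU}$ are extended multiplicatively to $\UU^*$. The notation $x\lesssim y$ means $x\le Cy$ with $C$ depending on the system, further dependence being shown by subscripts, and $x\approx y$ means $x\lesssim y\lesssim x$.

Let $\alpha_1(w)\ge\alpha_2(w)$ be the singular values of $A_w$, and set
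\[
 \varrho(w)=\frac{\alpha_2(w)}{\alpha_1(w)},\quad\lambda=\max_i\alpha_1(i),\quad\lambda_0=\min_i\alpha_2(i),\quad
 s(\A)=\inf\Big\{t>0:\sum_{w\in\Sigma^*}\alpha_1(w)^t<\infty\Big\}.
\]
For a subsystem we write $s(\UU)$. Covering by cylinders gives $\dimh E\le s(\A)$, and $s(\A)>1$ means that the affinity dimension exceeds $1$. Let $\Sigma_r$ be the set of words with $\alpha_1(w)\le r$ which have no proper prefix with this property. For $r\le1$ such words satisfy $\diam E_w\le\alpha_1(w)\approx r$. If $u$ is a prefix of $w$ and $\alpha_1(u)\approx\alpha_1(w)$, then $|w|-|u|\lesssim1$. We use this freely to pass between comparable scales.

An \emph{orientation} is an element of the projective line $\PPP^1$, and $\langle e\rangle$ is the orientation of $e\in S^1$.

\begin{definition}
A \emph{multicone} for $\A$ is a finite union $X\ne\PPP^1$ of non-trivial closed intervals such that each $A_i^{-1}X$ lies in the interior of $X$. The tuple $\A$ is \emph{backward separated} if it has a multicone for which the sets $A_i^{-1}X$ are pairwise disjoint.
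\end{definition}

By \cite[Theorem B]{BG}, a multicone exists if and only if $\A$ is \emph{dominated}, that is, $\varrho(w)\lesssim\tau^{|w|}$ for some $\tau<1$. From now on $\A$ is dominated and $X$ is a fixed multicone, which realizes backward separation whenever that is assumed. Strong separation and backward separation pass to subsystems.

Let $\vartheta_1(w)$ be the orientation of the long axis of $A_w(B)$. By \cite[Lemma 2.1]{R}, the limit $\vartheta_1(\omega)=\lim_n\vartheta_1(\omega|_n)$ exists uniformly in $\omega\in\Sigma$, depends continuously on $\omega$, and satisfies $A_w\vartheta_1(\omega)=\vartheta_1(w\omega)$. We call $e$ a \emph{limit direction} if $\langle e\rangle\in\vartheta_1(\Sigma)$.

It is convenient to describe lines by affine functions $L\colon\R^2\to\R$. The orientation of a non-constant $L$ is that of its level lines, and $L$ is \emph{admissible} if its orientation lies in $X$. Put $L_w=L\circ\fii_w$. If $L$ has orientation $\theta$, then $L_w$ has orientation $A_w^{-1}\theta$, so admissibility is preserved. A line, or a function $L$ with this zero line, \emph{crosses} the word $w$ if the line intersects $\fii_w(B)$. If $L$ crosses $uv$, then $L$ crosses $u$ and $L_u$ crosses $v$. Moreover,
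\begin{equation}\label{eq:cross}
 |L|\le2|\nabla L_w|\text{ on }\fii_w(B)\text{ if $L$ crosses $w$},\qquad |L|\ge\tfrac12|\nabla L_w|\text{ on }E_w\text{ otherwise.}
\end{equation}
For a function $g$ on $B$ put $[g]=\sup_B|g|+\Lip(g)$. Then $[gh]\le[g][h]$ and $[g\circ\fii_w]\le[g]$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item $|\nabla L_w|\approx\alpha_1(w)|\nabla L|$ for admissible $L$, and $\alpha_k(uv)\approx\alpha_k(u)\alpha_k(v)$ for $k=1,2$.
\item $\sphericalangle(A_w^{-1}\theta,A_w^{-1}\theta')\approx\varrho(w)\sphericalangle(\theta,\theta')$ for $\theta,\theta'\in X$.
\item If $\Theta\subset\PPP^1\setminus\vartheta_1(\Sigma)$ is compact, then $A_w^{-1}\Theta\subset X$ for all long enough $w$.
\item If $\A$ is backward separated, then $\vartheta_1(\Sigma)$ has measure zero.
\item If $0<t<s(\A)$, then some $\Sigma^n$ carries a positive probability vector with $p_w\le\alpha_1(w)^t$ on $(\Sigma^n)^*$. If $\UU\subset\Sigma^n$ and $\sum_{u\in\UU}\alpha_1(u)$ exceeds a constant depending only on $\A$, then $s(\UU)>1$.
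\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (1) is the standard estimate for a multicone \cite[Lemma 2.2]{BM}, applied to the transposed matrices. The second part follows from it and from $\alpha_1\alpha_2=|\det|$. For unit vectors $\xi,\xi'$ we have
\[
 \sin\sphericalangle(A_w^T\xi,A_w^T\xi')=\frac{\alpha_1(w)\alpha_2(w)}{|A_w^T\xi||A_w^T\xi'|}\sin\sphericalangle(\xi,\xi'),
\]
which gives (2). For long $w$ the orientation $\vartheta_1(w)$ stays away from $\Theta$, so $|A_w^T\xi|\gtrsim_\Theta\alpha_1(w)$ if $\xi\perp\theta\in\Theta$. By the same formula, $A_w^{-1}\theta$ is within $O(\varrho(w))$ of $A_w^{-1}X\subset\bigcup_iA_i^{-1}X$. This proves (3).

For (4), take an interval $G\subset X\setminus\bigcup_iA_i^{-1}X$. The intervals $A_w^{-1}G$, $w\in\Sigma^*$, are pairwise disjoint, so $\sum_w\varrho(w)<\infty$ by (2). The ellipse $A_{wv}(B)$ lies within $\alpha_2(w)\alpha_1(v)$ of the line $\vartheta_1(w)$, so $\sphericalangle(\vartheta_1(wv),\vartheta_1(w))\lesssim\varrho(w)$. Hence $\vartheta_1(\Sigma)$ has measure $\lesssim\sum_{w\in\Sigma^n}\varrho(w)\to0$.

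Both claims of (5) follow from (1). For the first, note that $\sum_{w\in\Sigma^n}\alpha_1(w)^t$ is unbounded in $n$, and take $p_w$ proportional to $\alpha_1(w)^t$ on a level where this sum is large.
\end{proof}

Here is the main result. The condition $s(\A)>1$ in it holds whenever $\dimh E>1$.

\begin{theorem}\label{thm:main}
Let $E$ be strongly separated and let $\A$ be backward separated. Then the limit directions form a null set, and for every other $e\in S^1$,
\[
 \dimh\vis^eE=\min\{1,\dimh E\}.
\]
If $s(\A)>1$, then for these $e$ we also have
\[
 0<\HH^1(\vis^eE)<\infty\qquad\text{and}\qquad\dima\vis^eE=1.
\]
\end{theorem}

The separation of the cylinders can be traded for genericity of the translations. Backward separation is then needed only for a subsystem.

\begin{theorem}\label{thm:overlap}
Let $\A$ be dominated with $\|A_i\|<1/2$ for all $i$. Suppose that there is $\UU\subset\Sigma^n$ such that $s(\UU)>1$ and the sets $A_u^{-1}X$, $u\in\UU$, are pairwise disjoint. Then for almost every $(c_1,\dots,c_\kappa)\in\R^{2\kappa}$ we have $\dimh\vis^eE=1$ for all $e\in S^1$ which are not limit directions.
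\end{theorem}

In place of the projection condition we use the following weaker property, which will be proved rather than assumed.

\begin{definition}
The set $E$ has the \emph{interval property} if there is $d>0$ with the following property. For every $\theta\in X$ there is an affine function $L$ with orientation $\theta$ and $|\nabla L|=1$ such that every admissible $L'$ with $[L'-L]\le d$ vanishes somewhere on $E$.
\end{definition}

Theorem \ref{thm:main} is a quick consequence of Propositions \ref{prop:proj} and \ref{prop:vis} below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim is Lemma \ref{lem:basic}(4). With $e_w=A_w^{-1}e/|A_w^{-1}e|$ we have
\begin{equation}\label{eq:pull}
 \vis^eE\cap E_w\subset\fii_w(\vis^{e_w}E),
\end{equation}
and $\proj^eE$ contains an affine copy of $\proj^{e_w}E$. By Lemma \ref{lem:basic}(3), it is therefore enough to prove lower bounds for $\proj^eE$ and upper bounds for $\vis^eE$ when $\langle e\rangle\in X$. Apply Proposition \ref{prop:proj} to the weights of Lemma \ref{lem:basic}(5). It gives $\dimh\proj^eE\ge\min\{1,s(\A)\}$, which settles the case $s(\A)\le1$. If $s(\A)>1$, it gives the interval property, so that $\HH^1(\vis^eE)>0$. Proposition \ref{prop:vis} then gives $\HH^1(\vis^eE)<\infty$ and $\dima\vis^eE\le1$.
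\end{proof}

\section{Projections of backward separated self-affine sets}

In this section $E$ is strongly separated and $\A$ is backward separated. Let $\mu=\sum_ip_i\fii_i\mu$ be a self-affine probability measure with positive weights.

\begin{proposition}\label{prop:proj}
Suppose that $p_w\lesssim\alpha_1(w)^s$ for all $w\in\Sigma^*$. Then for each $\eta>0$, every strip of width $r\le1$ with orientation in $X$ has measure $\lesssim_\eta r^{\min\{1,s\}-\eta}$. If $s>1$, then $E$ has the interval property.
\end{proposition}

Let $\beta\in[0,1]$ be the supremum of the exponents $b$ for which all such strips have measure $\lesssim_br^b$. If $L$ is admissible, $|\nabla L|\ge1$ and $a\ge1$, then
\begin{equation}\label{eq:frost}
 \mu\{|L|\le a\}\lesssim_\eta a|\nabla L|^{\eta-\beta}\qquad\text{for all }\eta>0.
\end{equation}
Put $h_w(L)=p_w(|\nabla L|/|\nabla L_w|)^\beta$, so that $h_{uv}(L)=h_u(L)h_v(L_u)$. Let $S_n$ be the supremum, over admissible $L$, of the sum of $h_w(L)$ over the words $w\in\Sigma^n$ crossed by $L$. By \eqref{eq:cross}, those words for which $|\nabla L_w|/|\nabla L|\in(r/2,r]$ have total weight $\lesssim_\eta r^{\beta-\eta}$. Summing over dyadic $r\gtrsim\lambda_0^n$ gives
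\begin{equation}\label{eq:S}
 S_n\lesssim_\eta e^{\eta n}\qquad\text{for all }\eta>0.
\end{equation}

The plan is to show that, if $s>\beta$, the oscillating part of a projection of $\mu$ is smaller by a power than \eqref{eq:frost} suggests. We measure it by a local $L^2$ norm. A function on $\R$ has \emph{spectrum} in $I$ if it is a superposition of the waves $e^{iyt}$, $y\in I$. Fix a function $\chi\approx(1+|t|)^{-10}$ with spectrum in $[-\frac12,\frac12]$, obtained by convolving $(1+|t|)^{-10}$ with a suitable non-negative Schwartz function. Put $(f,g)=\int f\bar g\chi^2\,dt$ and $\|f\|^2=(f,f)$. If $f$ is bounded and has spectrum in $[1,4]$, then
\[
 |f(0)|\lesssim\|f\|,\qquad\|f(\cdot+t)\|\lesssim(1+|t|)^{10}\|f\|,\qquad\|f'\|\le C_1\|f\|.
\]
The first bound holds because $\chi f$ has spectrum in $[\frac12,\frac92]$. The third follows from the second, since $f'$ is the convolution of $f$ with a fixed Schwartz function. Plancherel's theorem gives
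\[
 \operatorname{Im}(f',f)=\operatorname{Im}\int(\chi f)'\,\overline{\chi f}\,dt\ge\tfrac12\|f\|^2.
\]
By Taylor's formula there is therefore $t_1\in(0,1)$ such that
\begin{equation}\label{eq:osc}
 |\operatorname{Im}(f(\cdot+t),f)|\ge\tfrac14|t|\,\|f\|^2\qquad\text{for }|t|\le t_1.
\end{equation}

Fix a Schwartz function $\psi$ with spectrum in $[1,4]$. For an affine function $L$ and a Lipschitz function $g\colon B\to\mathbb C$, define
\[
 f_L^g(t)=\int g(x)\psi(L(x)+t)\,d\mu(x),\qquad f_L=f_L^1,\qquad N(L)=\sup_{[g]\le1}\|f_L^g\|.
\]
Both $\|\psi(a+\cdot)\|$ and $\|\psi'(a+\cdot)\|$ are $\lesssim(1+|a|)^{-10}$. Hence, for $|c-1|\le\frac12$,
\begin{equation}\label{eq:size}
 N(L)\lesssim\int(1+|L|)^{-10}\,d\mu,\qquad|N(cL)-N(L)|\lesssim|c-1|\int(1+|L|)^{-9}\,d\mu.
\end{equation}
If $\Delta$ is affine, then the Taylor series of $\psi$ gives $f^g_{L+\Delta}=\sum_{m\ge0}(f_L^{g\Delta^m})^{(m)}/m!$, and so
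\begin{equation}\label{eq:pert}
 \|f_{L+\Delta}-f_L\|\le(e^{C_1[\Delta]}-1)N(L),\qquad N(L+\Delta)\le e^{C_1[\Delta]}N(L).
\end{equation}

Choose $M\in\mathbb N$ with $\lambda^M\le\lambda_0/2$, and $\rho>0$ with $e^{C_1\rho}\le2$ and $2\rho\le t_1$. Let $l_0$ be a large integer, $l=Ml_0$ and $q=\kappa^{-l}/2$. By self-affinity,
\begin{equation}\label{eq:rec}
 f_L^g=\sum_{v\in\Sigma^l}p_vf_{L_v}^{g\circ\fii_v},\qquad\text{and so}\qquad N(L)\le Z(L):=\sum_{v\in\Sigma^l}p_vN(L_v).
\end{equation}
Call $L$ \emph{$\delta$-tight} if $0<Z(L)\le(1+\delta)N(L)$. Tightness means that there is almost no cancellation in \eqref{eq:rec}. The next lemma says that it is destroyed by tilting the line, because two separated cylinders then slide by different amounts.

\begin{lemma}\label{lem:tilt}
Let $l_0$ be large enough. Let $L$ and $L'=L+\Delta$ be $\delta$-tight, where $[\Delta]\le\rho$ and $\nabla\Delta\perp\nabla L$. Suppose that $L$ crosses two words $v,v'\in\Sigma^l$ which differ within their first $l_0$ letters, and that $p_vN(L_v)$ and $p_{v'}N(L_{v'})$ are at least $qN(L)$. Then $|\nabla\Delta|\lesssim_l\sqrt\delta$.
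\end{lemma}

\begin{proof}
We may assume that $\delta/q$ is small. Choose $g$ with $[g]\le1$ and $\|f_L^g\|\ge(1-\delta)N(L)$. Since $[g\circ\fii_u]\le1-\frac12\Lip(g)$ for $u\in\Sigma^l$, we get $1-\delta\le(1-\frac12\Lip(g))(1+\delta)$ from \eqref{eq:rec}. Thus $\Lip(g)\le4\delta$ and $[g-g(0)]\le8\delta$, so that $\|f_L\|\ge(1-9\delta)N(L)$. With $F=f_L/\|f_L\|$ we have
\[
 \sum_{u\in\Sigma^l}p_u\big(N(L_u)-\operatorname{Re}(f_{L_u},F)\big)=Z(L)-\|f_L\|\le10\delta N(L).
\]
All the terms are non-negative. Consequently,
\begin{equation}\label{eq:align}
 \big\|f_{L_u}/N(L_u)-F\big\|\lesssim\sqrt{\delta/q}\qquad\text{whenever }p_uN(L_u)\ge qN(L)/4.
\end{equation}
The same is true of $L'$ and $\tilde F=f_{L'}/\|f_{L'}\|$. By \eqref{eq:pert}, the ratios $N(L')/N(L)$ and $a_u=N(L'_u)/N(L_u)$ lie in $[\frac12,2]$. So \eqref{eq:align} applies to $u\in\{v,v'\}$ for both $L$ and $L'$.

For these $u$ put $x_u=\fii_u(0)\in E_u$ and $t_u=\Delta(x_u)$. Then $[L'_u-(L_u+t_u)]\le2\lambda^l|\nabla\Delta|$, and \eqref{eq:pert} gives
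\[
 \|f_{L'_u}-f_{L_u}(\cdot+t_u)\|\lesssim\lambda^l|\nabla\Delta|N(L_u).
\]
Hence $\|F(\cdot+t_u)-a_u\tilde F\|\lesssim\eta$, where $\eta=\lambda^l|\nabla\Delta|+\sqrt{\delta/q}$. Eliminating $\tilde F$, we find a real number $a$ with $\|F(\cdot+t_v-t_{v'})-aF\|\lesssim\eta$. Now \eqref{eq:osc} yields $|t_v-t_{v'}|\lesssim\eta$.

On the other hand, $|x_v-x_{v'}|\ge d_0\lambda_0^{l_0}$, and both points are within $\lambda^l\le2^{-l_0}\lambda_0^{l_0}$ of the line $\{L=0\}$. This line is parallel to $\nabla\Delta$. For large $l_0$ we therefore have $|t_v-t_{v'}|\ge\frac12d_0\lambda_0^{l_0}|\nabla\Delta|$, and the first term of $\eta$ can be absorbed.
\end{proof}

\begin{lemma}\label{lem:decay}
If $p_w\lesssim\alpha_1(w)^s$ and $s>\beta$, then there is $\eps>0$ such that $N(L)\le|\nabla L|^{-\beta-\eps}$ for all admissible $L$ with $|\nabla L|$ large enough.
\end{lemma}

\begin{proof}
Suppose that $L^0$ is admissible, $R=|\nabla L^0|$, and $N(L^0)\ge R^{-\beta-\eps}$. We shall produce many words along which the functions $L^0_u$ are usually tight, and then show by Lemma \ref{lem:tilt} that there are few such words.

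Parameters $\zeta,l_0,\rho_1,\delta,\eps$ are fixed in this order, with $l_0$ large and the others small, and then $R\to\infty$. The constants $C$, and those in $\lesssim$ and $\approx$, do not depend on the parameters unless they carry the subscript $l$. The constants in $O(\cdot)$ may depend on everything except $R$.

\smallskip
\emph{Step 1: there are many regular words.} Put $T=R^\eps$. Given $L^j$, choose a random block $v_{j+1}=v\in\Sigma^l$ with probability $p_vN(L^j_v)/Z(L^j)$, and set $L^{j+1}=L^j_v$. Stop at the first time $n$ with $|\nabla L^n|\le T$, and let $w=v_1\cdots v_n$. Then
\[
 \lambda_0^lT\le|\nabla L^n|\le T,\qquad n\le n_*:=\Big\lceil\frac{\log R}{l\log(1/\lambda)}\Big\rceil.
\]
A time $j<n$ is \emph{lossy} if $L^j$ is not $\delta$-tight. It is \emph{thin} if there is a word $z(L^j)\in\Sigma^{l_0}$ such that $v_{j+1}$ begins with $z(L^j)$ with conditional probability at least $\frac12$. The transition probabilities telescope, so a given initial segment $u=v_1\cdots v_j$ with $k$ lossy times before $j$ has probability at most
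\begin{equation}\label{eq:path}
 R^{\beta+\eps}p_uN(L^0_u)(1+\delta)^{-k}.
\end{equation}
Call an outcome $w$ \emph{regular} if
\begin{itemize}
\item[(a)] $L^0$ crosses $w$;
\item[(b)] $N(L^j)\ge R^{-3\eps}|\nabla L^j|^{-\beta}$ for all $j\le n$;
\item[(c)] at most $17\zeta n_*$ times are lossy or thin.
\end{itemize}
We show that $w$ is regular with probability at least $\frac12$.

By \eqref{eq:cross}, \eqref{eq:size}, \eqref{eq:path} and \eqref{eq:frost}, the probability that (a) fails is
\[
 \lesssim R^{\beta+\eps}\int_{|L^0|\ge\lambda_0^lT/2}|L^0|^{-10}\,d\mu=O(R^{2\eps}T^{-9})=o(1).
\]
By \eqref{eq:path} and \eqref{eq:S}, the probability that (a) holds and (b) fails is at most $R^{-2\eps}\sum_{j\le n_*}S_{jl}=o(1)$. The outcomes satisfying (a) have total weight $\sum p_w\le\mu\{|L^0|\le2T\}=O(R^{2\eps-\beta})$, and $N\lesssim1$. So the probability that (a) holds and at least $\zeta n_*$ times are lossy is $O(R^{3\eps}(1+\delta)^{-\zeta n_*})$, which is $o(1)$ for small $\eps$.

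Let $Y$ be the number of thin times $j$ at which $v_{j+1}$ does begin with $z(L^j)$. Put $b=\lambda^{-(s-\beta)l_0}$. For admissible $L$ and $z\in\Sigma^{l_0}$ we have $h_z(L)\lesssim\alpha_1(z)^{s-\beta}\le b^{-1}$. So if we sum $h_v(L)$ over the crossed words $v\in\Sigma^l$, with an extra factor $b$ for those beginning with $z$, the result is at most $S=1+S_l+CS_{l-l_0}$. Iterating, we get
\[
 \sum_{w\text{ satisfies (a)}}h_w(L^0)b^{Y(w)}\le S^{n_*}.
\]
By \eqref{eq:S} we can choose $l_0$ so large that $Sb^{-\zeta}\le\frac12$. By \eqref{eq:path}, each outcome has probability $\lesssim R^{2\eps}h_w(L^0)$. Hence the probability that (a) holds and $Y\ge\zeta n_*$ is $\lesssim R^{2\eps}2^{-n_*}=o(1)$. It follows that $\mathbb EY\le2\zeta n_*$ for large $R$. The expected number of thin times is at most $2\mathbb EY$, so their number exceeds $16\zeta n_*$ with probability at most $\frac14$.

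Thus $w$ is regular with probability at least $\frac12$. Since $p_w\lesssim(T/R)^s$, another use of \eqref{eq:path} gives
\begin{equation}\label{eq:many}
 \#\{\text{regular words}\}\gtrsim R^{s-\beta-(1+s)\eps}.
\end{equation}

\smallskip
\emph{Step 2: there are few regular words.} For a regular word, $[L^n]\le3T$ by (a). Partition the affine functions with $[L]\le3T$ into $O(R^{21\eps})$ cells of diameter at most $R^{-6\eps}$. Sort the regular words into classes according to $n$, the set $J$ of lossy or thin times, and the cell of $L^n$. There are $O(n_*2^{n_*}R^{21\eps})$ classes. Fix one of them.

For a word $v_1\cdots v_n$ in the class and $1\le k\le j\le n$, put
\[
 D(k,j)=T\,\frac{\varrho(v_{k+1}\cdots v_j)}{\alpha_1(v_{j+1}\cdots v_n)}.
\]
Let $j(k)$ be the least $j\ge k$ with $D(k,j)\le\rho_1$, and $j(k)=n$ if there is none. Note that $j(k)$ depends only on $v_{k+1}\cdots v_n$. We have $D(k,k)\ge T$, and Lemma \ref{lem:basic}(1) gives $D(k,j)\approx\alpha_2(v_j)D(k,j-1)$. Therefore
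\begin{equation}\label{eq:D}
 \lambda_0^l\rho_1\lesssim D(k,j(k))\le\rho_1\qquad\text{if }j(k)<n.
\end{equation}
For $k<k'\le j$ we have $D(k,j)\lesssim\tau^{l(k'-k)}D(k',j)$. With \eqref{eq:D}, this shows that $j(\cdot)$ takes each value below $n$ at most $C$ times. If $k<n=j(k)$, then $\rho_1<D(k,n-1)\lesssim T\tau^{l(n-1-k)}\lambda_0^{-l}$, so $n-k\le C\eps n_*+O(1)$.

Let $m=\lceil6\eps n_*\rceil$, so that $\lambda^{lm}\le R^{-6\eps}$. Call $k$ \emph{free} if $j(k)\in J$ or $j(k)>n-m$. By (c) and the preceding paragraph, each word has at most $C(\zeta+\eps)n_*$ free indices when $R$ is large. We claim the following.
\begin{equation}\label{eq:claim}
 \text{If $k$ is not free, then the class and $v_{k+1}\cdots v_n$ determine $v_k$.}
\end{equation}
Granting this, read the words of the class backwards. They form a tree of degree at most $\kappa^l$ in which every path has at most $C(\zeta+\eps)n_*$ branching vertices. So the class has at most $R^{C(\zeta+\eps)}$ words, and the number of all regular words is $O(R^{C(\zeta+\eps+1/l)})$. This contradicts \eqref{eq:many} if $\zeta$, $1/l$ and $\eps$ are small compared with $s-\beta$.

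\smallskip
\emph{Step 3: proof of \eqref{eq:claim}.} Suppose that two words of the class share $v_{k+1}\cdots v_n$ and have different $k$th blocks, where $k$ is not free. Let $(L^i)$ and $(\tilde L^i)$ be their sequences of functions, and let $j=j(k)$. By backward separation, the angle between the orientations of $L^k$ and $\tilde L^k$ is $\approx_l1$. By Lemma \ref{lem:basic}, the angle $\gamma$ between those of $L^j$ and $\tilde L^j$ satisfies
\[
 |\nabla L^j|\,\gamma\approx_lD(k,j)\approx_l\rho_1.
\]
In particular $\gamma$ is small. Choose $c\in\R$ so that $\Delta=c\tilde L^j-L^j$ has $\nabla\Delta\perp\nabla L^j$. Then $|\nabla\Delta|=|\nabla L^j|\tan\gamma\approx_l\rho_1$. We fix $\rho_1$ so that this forces $|\nabla\Delta|\le\rho/4$.

With $z=v_{j+1}\cdots v_n$ we have
\[
 \Delta\circ\fii_z=(c-1)\tilde L^n+(\tilde L^n-L^n).
\]
The gradient of the left side has length at most $\lambda^{lm}\le R^{-6\eps}$, and $[\tilde L^n-L^n]\le R^{-6\eps}$. Hence $|c-1|=O(R^{-7\eps})$. Evaluating at $0$ gives $|\Delta(\fii_z(0))|=O(R^{-6\eps})$, and so $[\Delta]\le\rho$.

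Since $j\notin J$, both $L^j$ and $\tilde L^j$ are $\delta$-tight. By \eqref{eq:size}, \eqref{eq:frost} and (b), replacing $\tilde L^j$ by $c\tilde L^j$ changes $N$ and $Z$ by
\[
 O(R^{-6\eps}|\nabla\tilde L^j|^{-\beta})=O(R^{-3\eps})N(\tilde L^j).
\]
So $L^j+\Delta=c\tilde L^j$ is $2\delta$-tight.

The blocks with conditional probability less than $q$ have total probability less than $\frac12$. As $j$ is not thin, there are two blocks $v,v'$ with conditional probability at least $q$ which differ within their first $l_0$ letters. By (b) they satisfy
\[
 p_vN(L^j_v),\ p_{v'}N(L^j_{v'})\ge qN(L^j)\ge qR^{-3\eps}|\nabla L^j|^{-1}.
\]
If $L^j$ does not cross a block $u$, then $N(L^j_u)=O(|\nabla L^j|^{-10})=O(R^{-9\eps}|\nabla L^j|^{-1})$ by \eqref{eq:cross} and \eqref{eq:size}. So $L^j$ crosses $v$ and $v'$. Lemma \ref{lem:tilt} now gives $\rho_1\lesssim_l\sqrt\delta$, which is false for small $\delta$.
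\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proj}]
Suppose that $s>\beta$. For a unit vector $\xi$ with $\xi^\perp\in X$, let $\nu_\xi$ be the image of $\mu$ under $x\mapsto\xi\cdot x$. Take a Littlewood--Paley decomposition
\[
 \nu_\xi=\nu_\xi*\phi+\sum_{k\ge0}2\operatorname{Re}(\nu_\xi*\psi_k),\qquad\psi_k(t)=2^k\psi(2^kt),
\]
where $\phi$ is a Schwartz function and $\psi$ is as above. We have $\nu_\xi*\psi_k(y)=2^kf_L(0)$ with $L(x)=2^k(y-\xi\cdot x)$. Lemma \ref{lem:decay} gives $\|\nu_\xi*\psi_k\|_\infty\lesssim2^{k(1-\beta-\eps)}$, uniformly in $\xi$.

If $\beta<1$, we may assume that $\beta+\eps<1$. Testing against a non-negative function with spectrum in $[-1/r,1/r]$, concentrated on an interval of length $r$, shows that every such interval has $\nu_\xi$-measure $\lesssim r^{\beta+\eps}$. This contradicts the definition of $\beta$. Thus $\beta\ge\min\{1,s\}$ in all cases.

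If $s>1$, then $\beta=1$ and the series converges uniformly. So $\nu_\xi$ has a density which is uniformly continuous in $(\xi,y)$. For each $\xi$ it takes a value of at least $1$, because it is supported in $[-\frac12,\frac12]$. Wherever it is positive, the line $\{x:\xi\cdot x=y\}$ intersects $E$. The interval property follows.
\end{proof}

\section{Proofs of the main results}

Let $\MM$ be the set of lines which have orientation in $X$ and miss $E$. Note that $\fii_w^{-1}\MM\subset\MM$. For $\theta\in X$ and $r>0$, let $E(\theta,r)$ consist of the points of $E$ within distance $r$ of some line of $\MM$ whose orientation is within $r$ of $\theta$. The next lemma needs no separation.

\begin{lemma}\label{lem:porous}
If $E$ has the interval property, then there is $\sigma\in(0,1)$ such that, for all $\theta\in X$ and $r\le1$, the set $E(\theta,r)$ can be covered by $\lesssim r^{\sigma-1}$ strips of width $r$ and orientation $\theta$.
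\end{lemma}

\begin{proof}
Let $x\in E$ and $R\le1$, and choose $w\in\Sigma_R$ with $x\in E_w$. Apply the interval property to the orientation $A_w^{-1}\theta$. It gives a function $L$ with orientation $\theta$ and $|\nabla L|=1$ such that every admissible $L'$ with $[L'-L]\le d|\nabla L_w|$ vanishes somewhere on $E_w$. In particular $|L(x)|\le R$.

Each $x'\in E(\theta,r)$ yields an admissible $L'$ which has no zero on $E$ and satisfies $[L'-L]\le|L(x')|+4r$. Since $|\nabla L_w|\approx R$, it follows that $|L|\gtrsim R$ on $E(\theta,r)$ if $R\ge Cr$. So the projection of $E(\theta,r)$ along $\theta$ has a gap of length $\gtrsim R$ within distance $2R$ of each of its points, for all $R\in[Cr,1]$. The claim is the usual covering estimate for porous subsets of the line.
\end{proof}

Let $\WW$ be the set of finite words crossed by some line of $\MM$. Every subword of a word in $\WW$ belongs to $\WW$. Hence
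\[
 a_n(t)=\sum_{w\in\WW\cap\Sigma^n}\alpha_1(w)^t
\]
is submultiplicative in $n$. Let $t_0$ be the infimum of the $t>0$ with $\sum_na_n(t)<\infty$, and suppose for the moment that $t_0>0$. Then $a_n(t_0)\ge1$ for all $n$, and the solution $s_n\ge t_0$ of $a_n(s_n)=1$ tends to $t_0$. Give the words of $\VV=\WW\cap\Sigma^n$ the weights $p_w=\alpha_1(w)^{s_n}$. By Lemma \ref{lem:basic}(1), for any $\eps>0$ and all large $n$,
\begin{equation}\label{eq:sub}
 \alpha_1(w)^{t_0+\eps}\le p_w\le\alpha_1(w)^{t_0-\eps}\qquad\text{for }w\in\VV^*.
\end{equation}

\begin{proposition}\label{prop:thin}
Let $E$ be strongly separated with the interval property, and let $\A$ be backward separated. Then for all $\eps>0$, $\theta\in X$ and $r\le1$, the set $E(\theta,r)$ intersects $\lesssim r^{\sigma/2-1}$ of the cylinders $E_w$, $w\in\Sigma_r$. Its intersection with a strip of width $r$ and orientation $\theta$ intersects $\lesssim_\eps r^{-\eps}$ of them.
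\end{proposition}

\begin{proof}
Let $\gamma$ be the infimum of the exponents $b\ge0$ such that every line of $\MM$ crosses $\lesssim_br^{-b}$ words of $\Sigma_r$, for all $r\le1$. If a strip as in the claim contains a point of $E(\theta,r)$, then a single line of $\MM$ passes within $4r$ of all points of $E$ in the strip. If $E_w$, $w\in\Sigma_r$, contains such a point, then by \eqref{eq:cross} this line crosses the prefix of $w$ in $\Sigma_{Cr}$. Together with Lemma \ref{lem:porous}, this bounds the two quantities in the claim by constant multiples of
\begin{equation}\label{eq:counts}
 r^{\sigma-1-\gamma-\eps}\qquad\text{and}\qquad r^{-\gamma-\eps}.
\end{equation}
It remains to prove that $\gamma=0$. This follows from the two inequalities
\[
 t_0\le1-\sigma+\gamma,\qquad\gamma\le\max\{0,t_0-1\}.
\]

For the first, let $t>1-\sigma+\gamma$. Let $\WW_n(\theta)$ consist of the words of length $n$ crossed by a line of $\MM$ whose orientation is within $\lambda_0^n$ of $\theta$. If such a word has $r/2<\alpha_1(w)\le r$, then $E_w\subset E(\theta,2r)$. Summing \eqref{eq:counts} over dyadic $r\le2\lambda^n$, we can fix $n$ so that
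\[
 \sum_{w\in\WW_n(\theta)}\alpha_1(w)^t\le\tfrac12\qquad\text{for all }\theta\in X.
\]
Fix $\theta_0\in X$, and choose $m$ so that $\diam A_u^{-1}X\le\lambda_0^n$ for $|u|\ge m$. If $uv\in\WW$ with $|u|\ge m$ and $|v|=n$, then $v\in\WW_n(A_u^{-1}\theta_0)$. Hence $a_{m+kn}(t)\le\kappa^m2^{-k}$ for all $k$, and $t_0\le t$.

The second inequality is clear if $t_0=0$. Otherwise take the subsystem $\VV$ and the self-affine measure given by \eqref{eq:sub}. A word $w\in\Sigma_r$ crossed by $\ell\in\MM$ consists of a word $w'\in\VV^*$ followed by fewer than $n$ letters. With constants depending on $n$, the cylinders $E_{w'}$ have bounded overlap, lie in a strip of width $O(r)$ around $\ell$, and have measure $\gtrsim r^{t_0+\eps}$. Proposition \ref{prop:proj}, applied to the subsystem, bounds the measure of the strip by $O(r^{\min\{1,t_0-\eps\}-\eps})$. Thus $\gamma\le\max\{0,t_0-1\}+3\eps$.
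\end{proof}

We can now count visible points, which completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:vis}
Under the assumptions of Proposition \ref{prop:thin}, let $\langle e\rangle\in X$, $\eps>0$ and $0<r<R\le1$. Then $\vis^eE$ can be covered by $\lesssim1/r$ balls of radius $r$. Its intersection with any ball of radius $R$ can be covered by $\lesssim_\eps(R/r)^{1+\eps}$ such balls.
\end{proposition}

\begin{proof}
Fix $m$ with $\lambda^m<d_0/4$. For $\theta\in X$, let $G(\theta,r)$ be the set of $x\in E$ within distance $r$ of a line with orientation $\theta$ which misses the level $m$ cylinder containing $x$. Since
\[
 G(\theta,r)\subset\bigcup_{v\in\Sigma^m}\fii_v\big(E(A_v^{-1}\theta,Cr)\big),
\]
both bounds of Proposition \ref{prop:thin} hold for $G(\theta,r)$.

Suppose that $x,x'\in\vis^eE$ lie in different first level cylinders and that $|\proj^e(x-x')|\le r\le d_0/4$. Then one of them lies in $G(\langle e\rangle,r)$. Indeed, we may assume that $e\cdot(x'-x)\ge3d_0/4$. The level $m$ cylinder of $x'$ then lies in the half-plane $\{y:e\cdot(y-x)>0\}$, where the line $x+\langle e\rangle$ has no points of $E$.

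Call $w$ \emph{visible} if $E_w$ intersects $\vis^eE$, and let $V(r)$ be the number of visible words in $\Sigma_r$. Pick a visible point $x_w\in E_w$ for each of them. Divide the plane into strips of width $r$ parallel to $e$. The map $\fii_u^{-1}$ takes these to strips of width at most $r_u=C_0r/\alpha_1(u)$. Let $K\ge4C_0/d_0$ be a power of $2$, to be fixed later. Say that a visible $w\in\Sigma_r$ is \emph{in front at} its prefix $u$ if
\[
 \alpha_1(u)\ge Kr\qquad\text{and}\qquad\fii_u^{-1}(x_w)\in G(\langle e_u\rangle,r_u).
\]
By \eqref{eq:pull} and the two preceding paragraphs, the following statements hold with constants independent of $K$.
\begin{itemize}
\item[(i)] If $w\ne w'$, the points $x_w,x_{w'}$ lie in the same strip, and $\alpha_1(w\wedge w')\ge Kr$, then $w$ or $w'$ is in front at $w\wedge w'$.
\item[(ii)] The number of words in front at $u$ is $\lesssim(\alpha_1(u)/r)^{1-\sigma/2}$. In a given strip it is $\lesssim_\eps r^{-\eps}$.
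\end{itemize}

By (i), those words of a given strip which are never in front have a common prefix in $\Sigma_{Kr}$. So they number $O_K(1)$ per strip. The other words are in front at some visible $u$, and there are $\lesssim V(2^{-k})$ visible words $u$ with $2^{-k-1}<\alpha_1(u)\le2^{-k}$. Writing $b_n=2^{-n}V(2^{-n})$, we obtain from (ii) that
\[
 b_n\le C_K+C\sum_{0\le k\le n-\log_2K}2^{-(n-k)\sigma/2}\,b_k.
\]
Fix $K$ so large that the coefficients add up to at most $\frac12$. By induction $b_n\le2C_K$, which proves the first claim.

Next consider a single strip, and a word $u$ with $\alpha_1(u)\ge Kr$. By (i), the words of the strip which extend $u$ and are not in front at $u$ all continue with the same letter. Starting from the empty word and following these letters, we reach $\alpha_1(u)<Kr$ in $\lesssim\log(2/r)$ steps. So (ii) gives the following, uniformly in $\langle e\rangle\in X$.
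\begin{itemize}
\item[(iii)] The part of $\vis^eE$ in a strip of width $r$ parallel to $e$ can be covered by $\lesssim_\eps r^{-\eps}$ sets of diameter at most $r$.
\end{itemize}

Finally, consider the words $u$ with $\alpha_2(u)\le2R/d_0$ which have no proper prefix with this property. They satisfy $\alpha_2(u)\approx R$, and their cylinders are more than $2R$ apart. So a ball of radius $R$ intersects at most one such $E_u$. Cover the ball by $\lesssim R/r$ strips of width $r$ parallel to $e$. Under $\fii_u^{-1}$ each of them becomes a strip parallel to $e_u$, of width $\lesssim r/\alpha_1(u)\lesssim r/R$. By (iii), the part of $\vis^{e_u}E$ in it splits into $\lesssim_\eps(R/r)^\eps$ pieces of diameter at most $r/R$. Since $|A_ue_u|=|\det A_u|/|A_u^Te^\perp|\approx\alpha_2(u)$, the map $\fii_u$ sends each piece to a set of diameter $\lesssim\alpha_2(u)r/R+r\lesssim r$. The second claim now follows from \eqref{eq:pull}.
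\end{proof}

When the cylinders overlap, transversality takes the place of Proposition \ref{prop:thin}.

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
Let $c=(c_1,\dots,c_\kappa)$ be uniformly distributed in a large ball. Rescaling $E$ to satisfy our normalization only changes constants, which may depend on $c$. We use the transversality lemma of Falconer \cite{F} and Solomyak \cite{So}: since $\|A_i\|<1/2$, the random vector $\pi\omega-\pi\omega'$ has a bounded density with bounded support, uniformly over $\omega,\omega'\in\Sigma$ with different first letters. For any distinct $\omega,\omega'$, with $z=\omega\wedge\omega'$, it follows that
\begin{equation}\label{eq:trans}
 \operatorname{Prob}\{|\proj^\theta(\pi\omega-\pi\omega')|\le r\}\lesssim\frac r{\alpha_1(z)},\qquad
 \mathbb E|\pi\omega-\pi\omega'|^{-1-\eta}\lesssim_\eta\frac1{\alpha_1(z)\alpha_2(z)^\eta}
\end{equation}
for $\theta\in X$ and $0<\eta<1$.

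\smallskip
\emph{Step 1: almost surely $E$ has the interval property.} Apply Lemma \ref{lem:basic}(5) to $\UU$ with some $t>1$. By \eqref{eq:trans}, the resulting measure almost surely has finite $(1+\eta)$-energy, for small $\eta$. So for small $r$ the attractor of $\UU$ contains $\gtrsim r^{-1-\eta}$ points more than $2r$ apart. They lie in disjoint cylinders $E_w$ with $w\in\UU^*$ and $r\lesssim\alpha_1(w)\le r$. A proportion $\gtrsim1/\log(1/r)$ of these words have the same length, and they form a strongly separated and backward separated subsystem. For small $r$ it has $s>1$, by Lemma \ref{lem:basic}(5). By Proposition \ref{prop:proj} its attractor, and hence $E$, has the interval property.

\smallskip
\emph{Step 2: almost surely $t_0\le1$.} Fix $\theta_0\in X$ and an integer $K$ with $\tau^K<\lambda$. Consider a subsystem $\VV\subset\Sigma^n$ with the probability weights $p_w=\alpha_1(w)^{s}$, $w\in\VV$, and suppose that $p_w\le\alpha_1(w)^t$ on $\VV^*$ for some $t>1$. There are countably many such subsystems. Let $\mu$ be the self-affine measure, and put
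\[
 I(\theta,r)=(\mu\times\mu)\{(x,x'):|\proj^\theta(x-x')|\le r\}.
\]
By \eqref{eq:trans}, $\mathbb EI(\theta,r)\lesssim_\VV r\sum_{z\in\VV^*}p_z^2/\alpha_1(z)\lesssim_\VV r$ for $\theta\in X$. By the Borel--Cantelli lemma, almost surely every such $\VV$ satisfies
\begin{equation}\label{eq:BC}
 \sum_{u\in\VV^*,\,|u|=Km}p_u\,I(A_u^{-1}\theta_0,\lambda^m)\le m^2\lambda^m
\end{equation}
for all large multiples $m$ of $n$.

Fix $c$ for which this and Step 1 hold, and suppose that $t_0>1$. Take $\VV$ as in \eqref{eq:sub}, with $\eps<t_0-1$. Let $m$ be a large multiple of $n$. If $uv\in\WW$ with $|u|=Km$ and $|v|=m$, then $u,v\in\VV^*$ and $E_v\subset E(A_u^{-1}\theta_0,2\lambda^m)$. By Lemma \ref{lem:porous} and the Cauchy--Schwarz inequality, $\mu(E(\theta,2r))^2\lesssim r^{\sigma-1}I(\theta,r)$. Using \eqref{eq:sub}, the bound $a_{(K+1)m}(t_0)\ge1$ and \eqref{eq:BC}, we get
\[
 \lambda_0^{\eps(K+1)m}\le\sum_{w\in\WW\cap\Sigma^{(K+1)m}}p_w\le\sum_up_u\,\mu\big(E(A_u^{-1}\theta_0,2\lambda^m)\big)\lesssim m\lambda^{\sigma m/2}.
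\]
This is false for large $m$ if $\eps$ is small compared with $\sigma$.

\smallskip
\emph{Step 3: the visible part.} As in the proof of Theorem \ref{thm:main}, we may assume that $\langle e\rangle\in X$, and the lower bound follows from Step 1. Let $0<\eta<1$. Let $V_r$ consist of the $x\in\vis^eE$ for which no $x'\in\vis^eE$ satisfies
\[
 |\proj^e(x-x')|\le r\qquad\text{and}\qquad e\cdot(x-x')>r^{1-\eta}.
\]
In a strip of width $r$ parallel to $e$, the set $V_r$ has diameter $\lesssim r^{1-\eta}$. So $V_r$ can be covered by $\lesssim r^{-1-\eta}$ balls of radius $r$, and the points lying in $V_{2^{-k}}$ for infinitely many $k$ form a set of dimension at most $1+\eta$.

Let $x=\pi\omega$ be any other visible point. For every small dyadic $r$ there is $x'$ as above. Let $u\in\Sigma_{r^{1-\eta}}$ and $uv\in\Sigma_{Cr}$ be prefixes of $\omega$. The line $x'+\langle e\rangle$ misses $E_u$, because $x'$ is visible, and it crosses $uv$ by \eqref{eq:cross}. Hence $v\in\WW$. As $r$ runs through the dyadic scales, $|u|$ increases in bounded steps and $|v|\to\infty$. Thus, for each $n$, all subwords of $\omega$ of length $n$ which start late enough belong to $\WW$. So $x$ lies in one of countably many affine images of the attractor of $\WW\cap\Sigma^n$. By Step 2 we have $a_n(1+\eta)<1$ for large $n$, and then this attractor has dimension at most $1+\eta$. Letting $\eta\to0$ finishes the proof.
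\end{proof}

We end the section with two corollaries. The extra assumption in the first holds, for example, under the strong cone separation of \cite{KS,R}. The decomposition in its proof follows \cite{R}.

\begin{corollary}\label{cor:all}
In the setting of Theorem \ref{thm:main}, suppose also that $\vartheta_1$ is injective on $\Sigma$. Then $\dimh\vis^eE=\min\{1,\dimh E\}$ for every $e\in S^1$. If $s(\A)>1$, then $0<\HH^1(\vis^eE)<\infty$ for every $e\in S^1$.
\end{corollary}

\begin{proof}
It remains to consider $\langle e\rangle=\vartheta_1(\omega)$. By injectivity, the compact set $\Theta=\bigcup_{i\ne j}A_i^{-1}A_j\vartheta_1(\Sigma)$ is disjoint from $\vartheta_1(\Sigma)$. The set $E\setminus\{\pi\omega\}$ is the union of the cylinders $E_u$ with $u=(\omega|_k)i$, $k\ge0$ and $i\ne\omega_{k+1}$. For these words $\langle e_u\rangle\in\Theta$. The lower bounds follow by projecting one such cylinder. If $s(\A)>1$, then Lemma \ref{lem:basic}(3) and Proposition \ref{prop:vis} bound $\HH^1(\vis^{e_u}E)$ uniformly in $u$. By \eqref{eq:pull} we get $\HH^1(\vis^eE)\lesssim\sum_k\lambda^k<\infty$.
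\end{proof}

The second corollary assumes no separation of cylinders or cones. Call $\A$ \emph{strongly non-conformal} if $\alpha_2(w)\lesssim\alpha_1(w)^{2+\eta}$ for some $\eta>0$ and all $w$.

\begin{corollary}\label{cor:typical}
Consider the strongly non-conformal tuples $\A$ with $s(\A)>1$ whose matrices have positive entries, positive determinants and norms less than $1/2$. The conclusion of Theorem \ref{thm:overlap} holds for Lebesgue almost every such tuple.
\end{corollary}

\begin{proof}
Positive tuples are dominated. Normalize the transposes $A_i^T$ to have determinant $1$. By \cite[Theorem 1.2]{ST}, for almost every $\A$ they are strongly Diophantine: the products given by distinct words of length $n$ are at least $c^n$ apart, for some $c>0$. For almost every $\A$ they also have no common eigenvector, and hence preserve no finite subset of $\PPP^1$.

Take the weights on $\Sigma^n$ given by Lemma \ref{lem:basic}(5) with some $t>1$. Let $h$ be their entropy, and let $\chi_1<\chi_2$ be the exponents for which $\alpha_k(w)=e^{-m(\chi_k+o(1))}$ for typical $w\in(\Sigma^n)^m$. Then $h>\chi_1$ and $\chi_2>2\chi_1$. Under the two properties above, the theorem of Hochman and Solomyak \cite[Theorem 1.1]{HS} says that the stationary measure $\nu=\sum_{w\in\Sigma^n}p_wA_w^{-1}\nu$ on $X$ is exact dimensional, with
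\[
 \dim\nu=\min\Big\{1,\frac h{\chi_2-\chi_1}\Big\}>\frac{\chi_1}{\chi_2-\chi_1}.
\]
The sets $A_w^{-1}X$ of the typical words have diameter $e^{-m(\chi_2-\chi_1+o(1))}$, and their union has $\nu$-measure at least $\frac12$. So at least $e^{m((\chi_2-\chi_1)\dim\nu-o(1))}$ of them are pairwise disjoint. The corresponding set of words $\UU$ satisfies $\sum_{u\in\UU}\alpha_1(u)\to\infty$ as $m\to\infty$. By Lemma \ref{lem:basic}(5), Theorem \ref{thm:overlap} applies.
\end{proof}

\section{Final remarks}

The first example shows that Theorem \ref{thm:main} covers an open set of systems for which the projection condition fails.

\begin{example}
For $i=1,2,3$ and a small $\eta>0$, let
\[
 A_i=\begin{pmatrix}2/5&(i-2)/5\\0&1/25\end{pmatrix},\qquad c_1=(0,0),\quad c_2=(0,\eta),\quad c_3=(1,2\eta).
\]
The second coordinate shows that $E$ is strongly separated. On the orientations $\langle(a,1)\rangle$, the map $A_i^{-1}$ acts by $a\mapsto a/10-(i-2)/2$. So $\A$ is backward separated with $X=\{|a|\le1\}$. Since $\alpha_1(w)\ge(2/5)^{|w|}$, we have $s(\A)>1$. Hence $0<\HH^1(\vis^eE)<\infty$ for all $e\ne\pm(1,0)$.

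As $\eta\to0$, the set $E$ converges to the Cantor set on the horizontal axis generated by $x\mapsto2x/5$ and $x\mapsto2x/5+1$. So for small $\eta$ every projection of $E$ along an orientation in $X$ has a gap. By Lemma \ref{lem:basic}(3), the same is true of the projections of all small cylinders along any direction which is not a limit direction. The hypotheses of Theorem \ref{thm:main}, the inequality $s(\A)>1$ and the gaps all persist under small perturbations of the matrices and translations.
\end{example}

The second example shows that backward separation cannot be weakened to domination in Theorem \ref{thm:main}. In particular, the theorem of \cite{R} becomes false if its projection condition is simply deleted.

\begin{example}\label{ex:carpet}
Let $q=32$. For $a_1,a_2,b_1,\dots,b_4\in\{0,\dots,15\}$ consider the map
\[
 (x,y)\mapsto\Big(\frac x{q^6}+\frac{b_1}q+\frac{b_2}{q^2}+\frac{a_1}{q^3}+\frac{b_3}{q^4}+\frac{b_4}{q^5}+\frac{a_2}{q^6},\ \ \frac y{q^3}+\frac{a_1}q+\frac{a_2}{q^2}\Big).
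\]
The attractor $E$ is a strongly separated and dominated Bedford--McMullen carpet, with $16^2$ occupied rows of $16^4$ cells each. Its limit directions are vertical, and
\[
 \dimh E=\frac{\log16^2}{\log q^3}+\frac{\log16^4}{\log q^6}=\frac{16}{15}.
\]
For $(x,y)\in E$, the addition $x+y$ involves no carries in base $q$ and never produces the digit $31$. In the positions divisible by $3$ the digits of $y$ vanish, while those of $x$ list all the other digits of $y$ in order. So $x+y$ determines $y$, and hence also $x$. For $e=(1,-1)/\sqrt2$ we conclude that $\vis^eE=E$, which has dimension greater than $1$.
\end{example}

\begin{remark}
A backward separated tuple with $s(\A)>1$ satisfies $\sum_w\varrho(w)<\infty=\sum_w\alpha_1(w)$. It therefore has long words with $\alpha_2(w)<\alpha_1(w)^2$, and our results do not reach nearly conformal systems. We do not know whether every strongly separated, dominated and irreducible self-affine set has the interval property when its dimension exceeds $1$. For almost all translations, and norms less than $1/2$, this is the only obstacle, since Steps 2 and 3 in the proof of Theorem \ref{thm:overlap} use nothing but domination and the interval property. Example \ref{ex:carpet} also leaves open whether carpets satisfy the conjecture in almost every direction.
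\end{remark}

\end{document}
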